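\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Tk}{T_{\mathrm{kin}}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ww}{\mathfrak w}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wc}{\mathcal W}
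\newcommand{\Xc}{\mathcal X}
\newcommand{\Zc}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Failure of the wave kinetic equation]{On the failure of the wave kinetic equation for NLS\\ in large anisotropic boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the cubic nonlinear Schr\"odinger equation with coupling $\alpha$ on a large cube of side $L$, the wave kinetic equation is known to hold at the time scale $\Tk=\alpha^{-2}$ for every scaling law $\alpha=L^{-\gamma}$ with $0<\gamma<1$. The usual criterion for a large box limit to be kinetic is that the quasi-resonances equidistribute, so that the lattice collision sum converges to the collision integral.

We prove that this criterion is not sufficient. In each dimension $d\geq3$ we give rectangular boxes, all of whose sides diverge like powers of $\alpha^{-1}$, and Gaussian data with a fixed smooth spectrum, for which the collision sum converges but the spectrum changes by order one at a time polynomially smaller than $\Tk$. The cause is an instability in which waves exchange their momenta along the shortest side. It is present, for suitable boxes, as soon as two parallel slices of the spectrum have crossing marginals. The proof uses a tree expansion around the random mean field of the solution itself.
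\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory predicts that the spectrum of a weakly nonlinear random wave field in a large box obeys a closed equation of Boltzmann type \cite{Naz}. The limiting equation retains no information about the box. One therefore wants to know which large box limits actually produce it.

For the cubic Schr\"odinger equation in dimension $d\geq 3$, the onset of the kinetic description was established in \cite{BGHS,CG,DH1}. The work of Deng and Hani \cite{DH1} brought out the role of the \emph{scaling law} relating the coupling $\alpha$ to the size $L$ of the box. They later reached the kinetic time \cite{DH2}, covered all laws $\alpha=L^{-\gamma}$ with $0<\gamma<1$ \cite{DH3}, and extended the result to the whole lifespan of the kinetic solution \cite{DH4}. These theorems concern boxes with fixed aspect ratios. In \cite{DH3} a scaling law is called \emph{admissible} if the resonance function equidistributes at scale $\alpha^2$. This is the property that turns the second order term of perturbation theory into the collision integral.

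The same criterion makes sense for any family of boxes. Boxes with unequal sides are natural in applications; see \cite{HM} for an experiment on surface waves confined in one direction. We show that for such boxes the criterion can hold while the kinetic equation fails.

Let $d\geq3$ and $d'=d-1$, and consider
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u=\alpha|u|^2u\qquad\text{on }(\R/2\pi L\Z)^{d'}\times(\R/2\pi\ell\Z).
\end{equation}
Put $V=L^{d'}\ell$ and write $u=V^{-1/2}\sum_{\bk}\widehat u(t,\bk)e^{i\bk\cdot \mathbf x}$, where $\bk\in(L^{-1}\Z)^{d'}\times\ell^{-1}\Z$. The data are
\[
\widehat u(0,\bk)=\sqrt{\nin(\bk)}\,g_{\bk},
\]
where $0\leq\nin\in C_c^\infty(\R^d)$ and the $g_{\bk}$ are independent standard complex Gaussians. With $\Tk=\alpha^{-2}$, the kinetic prediction is
\begin{equation}\label{prediction}
\E|\widehat u(t,\bk)|^2\approx n(t/\Tk,\bk),
\end{equation}
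where $n(0)=\nin$ and
\begin{equation}\tag{WKE}\label{WKE}
\partial_\tau n=\mathcal K(n):=4\pi\int_{\R^{2d}}W_n\,\boldsymbol\delta(2\bp\cdot\bp')\,d\bp\,d\bp',\quad
W_n=n_1n_2n_3-nn_2n_3+nn_1n_3-nn_1n_2.
\end{equation}
Here $n,n_1,n_2,n_3$ are the values at $\bk$, $\bk+\bp$, $\bk+\bp+\bp'$, $\bk+\bp'$. The formal derivation starts from the second order expansion $\E|\widehat u(t,\bk)|^2\approx\nin(\bk)+\alpha^2t\,\mathscr S_t(\bk)$, in which
\begin{equation}\label{St}
\mathscr S_t(\bk)=\frac2{V^2}\sum_{\bp,\bp'}W_{\nin}\,\frac{\sin^2(t\,\bp\cdot\bp')}{t\,(\bp\cdot\bp')^2}.
\end{equation}

\subsection{Statement of the results}

\begin{thm}\label{thm1}
For every $d\geq3$ there are $a_0>0$ and a nonnegative $\nin\in C_c^\infty(\R^d)$ with the following properties. Fix $0<a<a_0$, and let $\ell=L^a$ and $\alpha=L^{a-1}$.
\begin{enumerate}
\item $\sup_{\bk}|\mathscr S_t(\bk)-\mathcal K(\nin)(\bk)|\to0$ whenever $L,t\to\infty$ with $t\leq\Tk$.
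\item There is $c>0$ such that for all large $L$ there are a time $t_*\asymp L\log L=o(\Tk)$ and an event $\Gamma$ of probability at least $1-e^{-L^c}$, on which \eqref{NLS} has a smooth solution up to $t_*$, and
\[
\frac1V\sum_{\bk\in\operatorname{supp}\nin}\Big|\E\big(\mathbf 1_\Gamma|\widehat u(t_*,\bk)|^2\big)-\nin(\bk)\Big|\geq c.
\]
\end{enumerate}
In particular \eqref{prediction} does not hold uniformly on $[0,\tau\Tk]$ for any $\tau>0$.
\end{thm}

On the cube of side $L$, with the same $\alpha$ and $\nin$, the approximation \eqref{prediction} is true by \cite{DH3}. It is thus destroyed by shortening one side, although that side still tends to infinity.

The phenomenon is not tied to one spectrum. From now on let
\begin{equation}\label{scaling}
\ell=L^a,\qquad\alpha=\lambda\ell/L,\qquad\lambda>0\text{ fixed}.
\end{equation}
Write $\bk=(\xi,\eta)\in\R^{d'}\times\R$, and call the functions $\nin(\cdot,\eta)$ the \emph{slices} of $\nin$. We always assume that the product of any two nonzero slices is nonzero. This holds, for instance, if $\{\nin>0\}$ is a ball.

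\begin{df}\label{unstable}
For $q\in\Z^{d'}$, $\eta,\eta'\in\R$ and $\operatorname{Re}z>0$, set
\[
G(\xi)=\nin(\xi,\eta)-\nin(\xi,\eta'),\qquad D(z;q,\eta,\eta')=1-i\lambda\int_{\R^{d'}}\frac{G(\xi)}{z+iq\cdot\xi}\,d\xi.
\]
We call $\nin$ \emph{unstable} if $D$ has a zero. In that case let $\sigma$ be the largest real part of a zero, over all parameters, and let $\mm$ be the largest multiplicity of a zero with real part $\sigma$. A triple $(q_*,\eta_*,\eta_*')$ is \emph{critical} if it has a zero with real part $\sigma$ and multiplicity $\mm$. Both maxima are attained; see Lemma \ref{resolvent}.
\end{df}

\begin{thm}\label{thm2}
There is $a_0=a_0(d)>0$ such that the following holds under \eqref{scaling} with $0<a<a_0$. Let $\nin$ be unstable. There are $c,C>0$ and deterministic times
\[
t_*=\Big(\frac{d-1-a}{4\sigma}+o(1)\Big)L\log L
\]
such that for large $L$, with probability at least $1-e^{-L^c}$, the solution is smooth on $[0,t_*]$ and
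\begin{equation}\label{main}
\frac1V\sum_{\bk}\nin(\bk)\big(\nin(\bk)-|\widehat u(t_*,\bk)|^2\big)\geq(\log L)^{-C}.
\end{equation}
Suppose in addition that $\nin$ is \emph{flat}: for some critical triple, it is independent of $\eta$ near $\eta_*$ and near $\eta_*'$. Then the right side of \eqref{main} can be replaced by $c$. Every unstable spectrum is a uniform limit of flat unstable spectra.
\end{thm}

For comparison, \eqref{WKE} predicts a change of size $t_*/\Tk\asymp L^{2a-1}\log L$. Instability has a simple sufficient condition.

\begin{prop}\label{crossing}
Suppose that for some $\eta,\eta'$ the marginal $G_1(\xi_1)=\int G(\xi)\,d\xi_2\cdots d\xi_{d'}$ takes both signs. Then $\nin$ is unstable for all sufficiently large $\lambda$.
\end{prop}

An example in any dimension is $\chi(\bk)e^{\xi_1\eta}$, where $\chi$ is a radial bump function positive on a ball; take $\eta'=-\eta$. Isotropic spectra can also be unstable. Indeed, let $d=3$ and let $\nin$ be radial, positive on a ball, and concentrated near a sphere of radius $r$ inside it. With $\eta=r/2$ and $\eta'=0$, the function $G_1$ is positive at the origin and negative near the ends of its support.

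\begin{rem}
The instability grows at the rate $\alpha/\ell$, which exceeds the collision rate $\alpha^2$ exactly when $\ell\ll\alpha^{-1}$. This suggests that the kinetic description for general spectra requires \emph{every} side to be at least of order $\alpha^{-1}$. We do not prove this sharp statement, since our $a_0$ is small. We also do not describe the solution after $t_*$. For spectra that are not flat we obtain only the logarithmic bound \eqref{main}.
\end{rem}

\subsection{Ideas of the proof}

\subsubsection{The mechanism}
Two waves $(\xi,\eta)$ and $(\xi',\eta')$ are exactly resonant with $(\xi,\eta')$ and $(\xi',\eta)$, for all $\xi$ and $\xi'$. These quartets and their close neighbors are negligible in \eqref{St}, but they act coherently. If the transverse mode is viewed as an internal index, they produce a matrix valued potential that varies slowly in the long directions. The function $D$ is the dispersion function of the resulting matrix transport equation. An unstable mode amplifies the statistical fluctuations of the data to order one.

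Criteria of this kind go back to Penrose \cite{Pen} for plasmas and to Alber \cite{Alb} for random waves; see also \cite{CdS}. The closest analogue is the fast flavor instability of dense neutrino gases \cite{Saw}, and Proposition \ref{crossing} is a version of Morinaga's crossing criterion \cite{Mor}. Our passage from linear to nonlinear growth follows the bootstrap scheme of Guo and Strauss \cite{GS}. Han-Kwan and Nguyen \cite{HN} showed that Vlasov instabilities limit the mean field approximation of particle systems to logarithmic times.

\subsubsection{Expansion around the true mean field}
The mean field starts from size about $L^{-d'/2}$, so the remaining interactions must be controlled to better than this precision. In the end it becomes a nonperturbative function of all the Gaussians. We keep it in the linear propagator and expand only the rest of the nonlinearity. Each iterate is then a superposition of trees from a family that does not depend on the mean field. The coefficients are random, but we only use their total mass.

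Trees are estimated by induction, using the Gaussian Poincar\'e inequality and one random operator bound of the type used in \cite{DH1,DNY}. No enumeration of pairings is needed. Translation invariance shows that the larger errors do not feed the unstable modes. Finally, unitarity of the mean field propagator converts the growth of these modes into \eqref{main}.

\subsection{Organization of the paper}
Section \ref{sec2} sets up the expansion and states the main estimate, which is proved in Section \ref{sec3}. Section \ref{sec4} contains the instability argument. Section \ref{sec5} proves the convergence of $\mathscr S_t$.

\subsection{Notations}
For integer vectors, $|k|$ is the maximum norm and $k^2=k\cdot k$. The torus $(\R/2\pi\Z)^{d'}$ has total measure one. We fix
\[
Q=L^{1/(10d)},\quad\delta=Q^{-1/2},\quad S=(\log L)^2,\quad\zeta_0=(\ell L^{-d'})^{1/2},\quad\zeta_1=Q^d\zeta_0,
\]
and an integer $N=N(d)$ with $\delta^{N/4}\leq L^{-10d}$. Constants may depend on $d,a,\lambda,\nin$, but an exponent $C$ in $\ell^C$ depends only on $d$. We choose $a_0\leq1/10$ so small that each such power below is at most $\delta^{-1/8}$.

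As in \cite{DH1}, an event is \emph{$L$-certain} if its probability is at least $1-e^{-L^c}$ for some $c>0$ and all large $L$. We write $A\prec B$ if, for every $\theta>0$, the bound $A\leq L^\theta B$ holds $L$-certainly, simultaneously for all values of the parameters involved.

Let $\Lambda$ be the diagonal matrix with entries $\langle m/\ell\rangle$, $m\in\Z$, and let $\hh$ be the sequence space with norm $\|\Lambda b\|_2$. Convolution is bounded on $\hh$ with constant $O(\ell^{1/2})$. For a scalar $c$ and a matrix $X$ with $\Lambda X\Lambda$ bounded, put
\[
\|cI+X\|_*=|c|+\|\Lambda X\Lambda\|_{\mathrm{op}}.
\]
This norm is submultiplicative. We will use the following elementary facts.
\begin{itemize}
\item $|\tr X|\lesssim\ell\|X\|_*$, and the off-diagonal part satisfies $\|X^{\off}\|_*\leq2\|X\|_*$.
\item If $|X_{mm'}|\leq b_mb'_{m'}$, then $\|X\|_*\leq\|b\|_\hh\|b'\|_\hh$.
\item The matrix $(|X_{mm'}|)$ has norm $O(\ell^{1/2}\|X\|_*)$ on $\hh$, since its column $m'$ has $\hh$-norm at most $\langle m'/\ell\rangle^{-1}\|X\|_*$.
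\end{itemize}

\section{Tree expansions around the mean field}\label{sec2}

\subsection{First reductions}
Multiplying $u$ by $\sqrt\lambda$, we may assume $\lambda=1$. For $k\in\Z^{d'}$ let $n(k)$ be the diagonal matrix with entries $n_m(k)=\nin(k/L,m/\ell)$. Set $s=2t/L$, and for $x\in(\R/2\pi\Z)^{d'}$ define
\[
u_m(s,x)=L^{-d'/2}e^{im^2t/\ell^2+iMs}\sum_k\widehat u(t,k/L,m/\ell)e^{ik\cdot x},
\]
where $M=\sum_m\|u_m\|_2^2$ is conserved. The initial values are
\[
f_m=L^{-d'/2}\sum_k\sqrt{n_m(k)}\,g_{k,m}e^{ik\cdot x},
\]
and \eqref{NLS} becomes
\begin{equation}\label{system}
i\partial_su_m+\frac1{2L}\Delta u_m=-Mu_m+\frac12\sum_{m_1-m_2+m_3=m}e^{i\nu s}u_{m_1}\overline{u_{m_2}}u_{m_3},
\end{equation}
with $\nu=L\ell^{-2}(m_1-m_2)(m_3-m_2)$. Note that either $\nu=0$ or $|\nu|\geq L^{1/2}$.

Let $\rho_q(s)$ be the matrix whose $(m,m')$ entry is the $q$-th Fourier coefficient of $u_m\overline{u_{m'}}$. Put $X_q=\rho_q^{\off}$, $\phi_0=0$, and $\phi_q=\tr\rho_q$ for $q\neq0$. The \emph{mean field} is the Hermitian matrix
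\[
\Phi(s,x)=\sum_{|q|\leq Q}\Phi_q(s)e^{iq\cdot x},\qquad\Phi_q=\phi_qI+X_q.
\]
We measure it by
\[
\Theta_q(s)=\int_0^s\|\Phi_q(s')\|_*\,ds',\qquad\Theta=\sum_{|q|\leq Q}\Theta_q.
\]
Since $\Phi_{-q}=\Phi_q^*$, we have $\Theta_{-q}=\Theta_q$.

Let $P$ be the Fourier projection onto $|q|\leq Q$, and let $e(s)=e^{is\Delta/2L}$. Define
\[
\mathcal N_0(h_1,h_2,h_3)=h_1\overline{h_2}h_3-P(h_1\overline{h_2})h_3-P(h_3\overline{h_2})h_1,
\]
and $\mathcal N_\nu=e^{i\nu s}h_1\overline{h_2}h_3$ for $\nu\neq0$. Set
\[
\Wc_\nu(w_1,w_2,w_3)=e(-s)\mathcal N_\nu\big(e(s)w_1,e(s)w_2,e(s)w_3\big).
\]
For sequences, let $\Wc(w_1,w_2,w_3)_m$ be the sum of $\Wc_\nu(w_{1,m_1},w_{2,m_2},w_{3,m_3})$ over $m_1-m_2+m_3=m$.

The triples with $\nu=0$ are those with $m_1=m_2$, and those with $m_3=m_2\neq m_1$. Hence the terms removed in $\mathcal N_0$, together with $-Mu_m$, contribute exactly $(\Phi u)_m$ to \eqref{system}. The profile $v=e(-s)u$ therefore solves
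\[
i\partial_sv=\widetilde\Phi v+\tfrac12\Wc(v,v,v),\qquad\widetilde\Phi(s)=e(-s)\Phi(s)e(s).
\]
Writing $\Ic w(s)=\int_0^sw$, this reads
\begin{equation}\label{fixed}
v=\Mc(v):=\Uc\big(f-\tfrac i2\Ic\Wc(v,v,v)\big),
\end{equation}
where
\begin{equation}\label{dyson}
\Uc w(s)=w(s)+\sum_{r\geq1}(-i)^r\int_{0<s_1<\dots<s_r<s}\widetilde\Phi(s_r)\cdots\widetilde\Phi(s_1)w(s_1)\,ds_1\cdots ds_r.
\end{equation}
Throughout, $\Phi$ is the mean field of the true solution. It does not change with the argument of $\Mc$.

\subsection{The tree expansion}
Define $v^{(0)}=\Uc f$ and $v^{(j+1)}=\Mc(v^{(j)})$. A \emph{Weyl operator of momentum $q$} is a map $Th(x)=e^{iq\cdot x}h(x+x_0)$. Up to unimodular constants, these operators are closed under composition and under conjugation by $e(s)$.

\begin{df}
A \emph{tree} is a scalar function of $(s,x)$, $0\leq s\leq S$, built from the \emph{leaves} $f_m$ by two operations:
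\begin{itemize}
\item \emph{insertion}, $w\mapsto\mathbf 1_{s\geq\tau}Tw(\tau')$, where $T$ is a Weyl operator and $\tau'\leq\tau$;
\item \emph{branching}, $(w_1,w_2,w_3)\mapsto\Ic\Wc_\nu(w_1,w_2,w_3)$, where $\nu\in L\ell^{-2}\Z$.
\end{itemize}
The number of operations will always be bounded in terms of $d$. A tree is \emph{regular} if all its insertions have momentum $|q|\leq L$. We put $\delta_w=\delta$ if $w$ has a branching, and $\delta_w=1$ otherwise.
\end{df}

With its parameters fixed, a tree is an odd polynomial in the Gaussians and their conjugates. Expectations involving trees are always taken with the parameters fixed.

\begin{lem}\label{expansion}
On an interval $[0,s_0]$, for $j\leq N+1$, we can write
\[
v^{(j)}_m=\sum_{\bq}\int w\,d\mu_m^{\bq}(w).
\]
Here $\bq=(q_1,\dots,q_r)$ runs over lists with $r\geq0$ and $|q_i|\leq Q$, and the $\mu_m^{\bq}$ are complex measures on trees, depending on $\Phi$. The trees without branching add up to $v^{(0)}$. Moreover:
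\begin{enumerate}
\item Let $M_{\bq}$ be the $\hh$-norm of the sequence of total variations of $\mu_m^{\bq}$. Then
\[
\sum_{\bq\text{ of length }r}M_{\bq}\leq\ell^C\frac{(C\Theta(s_0))^r}{r!},\qquad M_{(q)}\leq\ell^C\Theta_q(s_0).
\]
\item Under the substitution $f_{m'}\mapsto e^{im'y}f_{m'}(\cdot+x_0)$ for all $m'$, a tree $w$ occurring in $\mu_m^{\bq}$ becomes $e^{imy-i(q_1+\dots+q_r)\cdot x_0}w(\cdot+x_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand each factor in \eqref{dyson} in Fourier modes. The integrand becomes an insertion with $\tau=s_r$ and $\tau'=s_1$, multiplied by a unimodular constant and the matrix $\Phi_{q_r}(s_r)\cdots\Phi_{q_1}(s_1)$. The entrywise absolute value of this matrix has norm $O(\ell^{1/2}\prod_i\|\Phi_{q_i}(s_i)\|_*)$ on $\hh$. Summing in the momenta and integrating over the simplex gives $O(\ell^{1/2}\Theta^r/r!)$.

Now iterate \eqref{fixed}, using the convolution bound at each branching. Let $\bq$ list the momenta of all factors of $\Phi$, with the sign reversed for those under an odd number of complex conjugations. As $\Uc$ occurs a bounded number of times, (1) follows from the multinomial theorem. Property (2) is preserved at each step.
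\end{proof}

If $r\leq L/Q$, all trees in $\mu_m^{\bq}$ are regular. When $\Theta\leq1$, the terms with $r>L/Q$ contribute $O(e^{-\sqrt L})$ to every quantity below. Indeed their size is at most $L^Ce^{CrQ/L}$, both in expectation and on the $L$-certain event $\max|g_{k,m}|\leq L$, where the maximum is over the modes in $\operatorname{supp}\nin$. We will omit these terms.

\subsection{Statement of the main estimate}
Let $U(s)$ be the unitary propagator of $-\frac1{2L}\Delta+\Phi(s)$, so that $e(s)v^{(0)}=U(s)f$. View $n$ as a Fourier multiplier, and put
\[
\beta(s)=U(s)\,n\,U(s)^*-n.
\]
Its Fourier kernel $\beta(k',k)$ is a matrix in $(m,m')$. With $\omega_{k,q}=((k+q)^2-k^2)/2L$, set
\[
B_q(s)=L^{-d'}\sum_k\beta(s;k+q,k),\qquad F_q(s)=\sum_ke^{-is\omega_{k,q}}\widehat f(k+q)\widehat f(k)^*.
\]
Thus $F_q$ is the value of $\rho_q$ for the free flow.

\begin{prop}\label{mainest}
$L$-certainly, the following holds for every $s_0\leq S$ such that the solution is smooth on $[0,s_0]$ and $\Theta(s_0)\leq1$. The solution extends smoothly past $s_0$ by a time depending only on $L$. At time $s_0$, for $|q|\leq Q$,
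\begin{equation}\label{rhoexp}
\rho_q=F_q+B_q+E_q+E_q',
\end{equation}
where for $q=0$ only the off-diagonal entries are considered, and
\begin{equation}\label{errors}
\ell\|E_q\|_*\leq\delta^{1/2}(\zeta_0+\Theta_q),\qquad\ell\sum_{|q|\leq Q}\|E_q'\|_*\leq\Theta^2+\zeta_1\Theta.
\end{equation}
Moreover, at $t=Ls_0/2$,
\begin{equation}\label{casimir}
\frac1V\sum_{\bk}\nin(\bk)\big(\nin(\bk)-|\widehat u(t,\bk)|^2\big)=\frac1{2V}\|\beta(s_0)\|_{\HS}^2+O(\delta^{1/2}).
\end{equation}
\end{prop}

\section{Proof of the main estimate}\label{sec3}

\subsection{Gaussian and counting estimates}
We use three standard facts about finitely many independent standard Gaussians.

\smallskip\noindent
(G1) A polynomial $Z$ of bounded degree satisfies $|Z|\prec(\E|Z|^2)^{1/2}$ and $\E|Z-\E Z|^2\lesssim\E|\nabla Z|^2$. These are hypercontractivity and the Poincar\'e inequality; see \cite{Jan}.

\smallskip\noindent
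(G2) A quadratic form $Z$ with matrix $A$ satisfies $|Z-\E Z|\lesssim\sqrt r\,\|A\|_{\HS}+r\|A\|_{\mathrm{op}}$ outside an event of probability $O(e^{-r})$. This is the Hanson--Wright inequality \cite{RV}.

\smallskip\noindent
(G3) Let $Z_{kk'}=\sum_{i,j}H_{kk'ij}g_i^\pm g_j^\pm$, where $g^+=g$, $g^-=\overline g$, and all indices have $O(L^C)$ values. Then $\|Z-\E Z\|_{\mathrm{op}}\prec\max\|H\|_{\mathrm{op}}$. The maximum is over the four ways of viewing $H$ as a matrix with $k$ among the row indices and $k'$ among the column indices. This follows by decoupling and two applications of the noncommutative Khintchine inequality \cite{LPP}; compare the random tensor estimate of \cite{DNY}.

\smallskip
The quantities in Lemmas \ref{operator} and \ref{trees} depend on discrete parameters with polynomially many values, on boundedly many times and translations, and on the phases $\nu$. Once the order of the times is fixed, their coefficients are $L^C$-Lipschitz in the continuous parameters. If some $|\nu|$ exceeds $L^A$, an integration by parts in time shows that the coefficients are $O(L^{C-A})$. A union bound over a net of polynomial size therefore reduces uniform estimates to estimates at fixed parameters.

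Let $I\subset[0,S]$ be an interval. In Fourier variables, $\int_I\Wc_\nu\,ds$ has the kernel
\[
H=\mathbf 1_{k=k_1-k_2+k_3}\,\chi_\nu(p,p')\int_Ie^{is(\nu+p\cdot p'/L)}\,ds,\qquad p=k_1-k_2,\quad p'=k_3-k_2,
\]
where $\chi_0=1-\mathbf 1_{|p|\leq Q}-\mathbf 1_{|p'|\leq Q}$, and $\chi_\nu=1$ for $\nu\neq0$.

\begin{lem}\label{counting}
Restrict $k,k_1,k_2,k_3$ to size $O(LQ)$. Fix two of them, let a third run over a ball of radius $O(L)$, and determine the fourth by $k=k_1-k_2+k_3$. Then $\sum|H|\prec L^{d'}/Q$.
\end{lem}

\begin{proof}
We have $|H|\lesssim S\langle\nu+p\cdot p'/L\rangle^{-1}$. Fixing two indices fixes one of $p$, $p'$, $p+p'$, $p-p'$.

Suppose $p$ is fixed, so that $p'$ runs over a ball; the case of $p'$ is symmetric. If $|p|>Q$, sum first in a coordinate where $p$ is largest. The values of $p\cdot p'/L$ are $Q/L$-separated, so this sum is $O(SLQ^{-1}\log L)$. The other coordinates give $O(L^{d'-1})$. If $|p|\leq Q$ and $\nu=0$, then $H$ vanishes unless $|p'|\leq Q$, which leaves $O(Q^{d'})$ terms. If $|p|\leq Q$ and $\nu\neq0$, then $|p\cdot p'|/L\lesssim Q^2\ll|\nu|$, so $|H|\lesssim SL^{-1/2}$.

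If $p\pm p'$ is fixed, then $p\cdot p'=\mp(p-p_0)^2+\mathrm{const}$ for some $p_0\in\R^{d'}$. As one coordinate of $p$ varies, $p\cdot p'/L$ visits each unit interval $O(L^{1/2})$ times. The total is $O(SL^{d'-1/2}\log L)$.
\end{proof}

\subsection{Bounds for trees}

\begin{lem}\label{operator}
Put $T_1f_{m_1}$ and $T_2f_{m_2}$ in any two arguments of $\int_I\Wc_\nu\,ds$, where $T_1,T_2$ are Weyl operators of momentum $O(L)$. The resulting linear or antilinear operator, restricted to frequencies $O(LQ)$, has $L^2$ norm $\prec\delta$.
\end{lem}

\begin{proof}
The operator has the form in (G3), with coefficients $O(L^{-d'}|H|)$. Each Gaussian index lies in a ball of radius $O(L)$.

If one Gaussian index is a row index and the other a column index, Schur's test and Lemma \ref{counting} give a norm $\prec Q^{-1}$. If both are column indices, each column has at most one nonzero entry, so the norm is the largest Euclidean norm of a row. By Lemma \ref{counting}, its square is $\prec L^{-2d'}\cdot L^{d'}\cdot L^{d'}/Q$. The last case is symmetric. So the centered operator has norm $\prec Q^{-1/2}$.

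The expectation vanishes unless exactly one of the two leaves is conjugated. In that case it is a fixed frequency shift composed with a multiplier. The multiplier is $\prec Q^{-1}$, again by Lemma \ref{counting}.
\end{proof}

\begin{lem}\label{trees}
For regular trees $w,w'$, times $s\leq S$, and Weyl operators $T$ of momentum at most $L$,
\begin{gather}
\|e(s)w(s)\|_\infty\prec\delta_w,\qquad|\E\langle w(s),Tw'(s)\rangle|\prec\delta_w\delta_{w'},\label{tree1}\\
|\langle w(s),Tw'(s)\rangle-\E\langle w(s),Tw'(s)\rangle|\prec L^{-d'/2}\delta_w\delta_{w'}.\label{tree2}
\end{gather}
\end{lem}

\begin{proof}
Let $\nabla w(s)$ be the derivative in the Gaussians, a real linear map from Euclidean space to $L^2$. We prove by induction that
\begin{equation}\label{induct}
\|e(s)w(s)\|_\infty+L^{d'/2}\|\nabla w(s)\|_{\mathrm{op}}\prec\delta_w.
\end{equation}
Such bounds pass to moments, since all fixed moments are trivially polynomial in $L$.

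It suffices to treat the derivative. Indeed $w$ has frequencies $O(L)$, so evaluation at a point has norm $O(L^{d'/2})$ on $L^2$. Since $\E w=0$, the bound on the first term then follows from (G1) and a net in $x$.

The derivative bound is clear for leaves and is preserved by insertions. For a branching, differentiate one child at a time. The projection $P$ is bounded on $L^2$ and has norm $O((\log L)^{d'})$ on $L^\infty$. Therefore
\begin{equation}\label{trivial}
\|\mathcal N_\nu(h_1,h_2,h_3)\|_2\lesssim(\log L)^{d'}\|h_i\|_2\prod_{j\neq i}\|h_j\|_\infty,\qquad i=1,2,3.
\end{equation}
If some child has a branching, this estimate and the induction hypothesis give the factor $\delta$. Otherwise each child is zero or has the form $\mathbf 1_{s\geq\tau}Tf_m$ up to a phase, and Lemma \ref{operator} gives that factor. This proves \eqref{induct}, and \eqref{tree1} follows.

By \eqref{induct}, the gradient of $\langle w,Tw'\rangle$ has length $\prec L^{-d'/2}\delta_w\delta_{w'}$. Now (G1) gives \eqref{tree2}.
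\end{proof}

\subsection{The remainder}
Let $P_b$, $b\in\Z^{d'}$, be the Fourier projection onto $Lb+[0,L)^{d'}$, and let $\kappa(s)=2-s/S$. On $[0,s_0]$ define
\begin{align*}
\|w\|_{\Xc}&=\sum_b\Big(\sup_se^{\kappa(s)|b|}\|P_bw(s)\|_2+\delta^{1/2}\int e^{\kappa(s)|b|}\|P_b\,dw(s)\|_2\Big),\\
\|w\|_{\Zc}&=\sum_b\sup_se^{\kappa(s)|b|}\|P_be(s)w(s)\|_\infty.
\end{align*}
The integral is a weighted total variation. For a sequence $(w_m)$ we take the $\hh$-norm of these quantities. Note that $\|w\|_\Zc\lesssim L^{d'/2}\|w\|_\Xc$.

Assume $\Theta(s_0)\leq1$. An insertion of momentum $q$ has norm $O(e^{2|q|/L})$ on $\Xc$, so $\Uc$ has norm $O(\ell^{1/2})$ on $\Xc$. Lemmas \ref{expansion} and \ref{trees} give
\begin{equation}\label{Zbounds}
\|v^{(0)}\|_\Zc\prec\ell^C,\qquad\|v^{(j)}-v^{(0)}\|_\Zc\prec\ell^C\delta\quad(j\leq N+1).
\end{equation}
The $L$-certain events here and below do not depend on $\Phi$ or $s_0$.

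\begin{lem}\label{contraction}
$L$-certainly, if $w$ and $w'$ lie within $\delta^{1/2}$ of $v^{(0)}$ in $\Zc$, then
\[
\|\Mc(w)-\Mc(w')\|_\Xc\leq\delta^{1/4}\|w-w'\|_\Xc.
\]
\end{lem}

\begin{proof}
Let $h=w-w'$. It suffices to show that $\Ic\Wc$, with $h$ in one argument and $w$ or $w'$ in the other two, has $\Xc$ norm $\prec\ell^C\delta^{1/2}\|h\|_\Xc$.

Apply \eqref{trivial} to each triple of frequency boxes. This bounds the variation part of the norm, because of its prefactor $\delta^{1/2}$. It also bounds the supremum part for every term containing $w-v^{(0)}$ or $w'-v^{(0)}$.

There remains the supremum part when both other arguments are $v^{(0)}$. By Lemma \ref{expansion}, at a cost $\ell^C$ we may replace them by regular trees without branching. Then $P_bh$ contributes to $O(1)$ boxes $b'$, all with $|b'|\leq|b|+C$.

If $|b|>Q$, use \eqref{trivial} and
\[
\int_0^se^{(\kappa(s)-\kappa(s'))|b|}\,ds'\leq S/Q.
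\]
If $|b|\leq Q$, the term has the form $\int_\tau^sA'(s')P_bh(s')\,ds'$, where $A(s')$ is the operator of Lemma \ref{operator} with $I=[\tau,s']$. Integration by parts gives
\[
A(s)P_bh(s)-\int_\tau^sA(s')P_b\,dh(s').
\]
Since $\kappa$ is decreasing, these terms add up to $\prec\delta\cdot\delta^{-1/2}\|h\|_\Xc$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainest}]
\underline{Step 1: Approximation.} By \eqref{trivial}, $\|v^{(0)}\|_\Xc+\|v^{(1)}\|_\Xc\prec\ell^C$. Lemma \ref{contraction} and \eqref{Zbounds} then give $\|v^{(N+1)}-v^{(N)}\|_\Xc\leq L^{1-10d}$. On any interval $[0,s]\subset[0,s_0]$ where $\|v-v^{(N)}\|_\Xc\leq L^{-5d}$, the same lemma and \eqref{fixed} improve this bound to
\begin{equation}\label{remainder}
\|v-v^{(N)}\|_\Xc\leq2L^{1-10d}.
\end{equation}

For each $\kappa\in[1,2]$, the $\hh$-norm of $\big(\sum_be^{\kappa|b|}\|P_bu_m\|_2\big)_m$ is an algebra norm, with a constant depending on $L$, and the linear flow preserves it. So \eqref{system} is locally well posed in this norm, and smoothness persists. Since $v(0)=v^{(N)}(0)$, a continuity argument gives \eqref{remainder} on all of $[0,s_0]$. In particular $\|v\|_\Xc\leq L$, which yields the stated continuation. By \eqref{remainder}, we may replace $v$ by $v^{(N)}$ in the rest of the proof.

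\smallskip
\underline{Step 2: The density matrix.} Up to a phase, $(\rho_q)_{mm'}=\langle v_m,Tv_{m'}\rangle$ with $T$ of momentum $q$. Expand both factors by Lemma \ref{expansion}, with lists $\bq,\bq'$ of total length $r$.

First take the pairs of trees with no branching. Those with $r=0$ give $F_q$. For $r\geq1$, split $\langle w,Tw'\rangle$ into its expectation and its fluctuation. The expectations add up to $B_q$, because $f$ has covariance $L^{-d'}n$. By \eqref{tree2}, the fluctuations contribute $\prec\ell^CL^{-d'/2}\Theta$ for each $q$. We put them in $E_q'$; there are $O(Q^{d-1})$ values of $q$.

Now take the pairs with a branching. Their fluctuations contribute $\prec\ell^C\delta L^{-d'/2}$, which we put in $E_q$. Each expectation is $\prec\delta$. The substitution in Lemma \ref{expansion}(2) preserves the law of $f$, so an expectation vanishes unless
\[
q=\textstyle\sum_iq_i-\sum_iq_i'.
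\]
For $r=0$ it also vanishes unless $m=m'$; here the phase $e^{imy}$ is used only for empty lists. Thus $r=0$ contributes only to the diagonal of $\rho_0$. The terms with $r=1$ contribute $\prec\ell^C\delta\Theta_q$, which we put in $E_q$. Each pair of lists with $r\geq2$ contributes to a single $q$. These terms have total size $\prec\ell^C\delta\Theta^2$, and we put them in $E_q'$. This proves \eqref{rhoexp} and \eqref{errors}.

\smallskip
\underline{Step 3: The spectrum.} We have $V^{-1}\sum\nin|\widehat u|^2=\ell^{-1}\sum_m\langle v_m,n_mv_m\rangle$. The multiplier $n_m$ is a superposition of translations of total mass $O(1)$, so we can expand as in Step 2. All fluctuations, and all pairs with a branching, contribute $\prec\ell^C\delta$. The remaining expectations add up to $V^{-1}\tr(n(n+\beta))$. Since $U$ is unitary, $\tr(n+\beta)^2=\tr n^2$. Hence $-\tr(n\beta)=\frac12\|\beta\|_{\HS}^2$, and \eqref{casimir} follows.
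\end{proof}

\begin{rem}\label{covariance}
Lemma \ref{expansion}(2) is to be read with $y=0$ when the list $\bq$ is nonempty, since an off-diagonal entry of $\Phi$ changes the transverse index. For the empty list it holds for every $y$, because each branching preserves the relation $m=m_1-m_2+m_3$. These are the two forms used in Step 2.
\end{rem}

\section{Proof of the main theorems}\label{sec4}

We keep $\lambda=1$ and assume that $\nin$ is unstable.

\subsection{The linear problem}
For parameters $(q,\eta,\eta')$ and $s\geq0$, define
\[
K(s)=i\int G(\xi)e^{-isq\cdot\xi}\,d\xi,\qquad R=K+K*R,\qquad Y(s,\omega)=e^{-is\omega}+(R*e^{-i\omega\,\cdot})(s),
\]
where $*$ is convolution on $[0,s]$. The Laplace transform of $K$ is $1-D$.

\begin{lem}\label{resolvent}
Critical triples exist. With $\psi(s)=(1+s)^{\mm-1}e^{\sigma s}$, there is a finite set $\Qc\subset\Z^{d'}$ such that the following hold uniformly in $\eta,\eta'$.
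\begin{enumerate}
\item For $q\in\Qc$ we have $|R|\lesssim\psi$, and the derivatives of $R$ in $(\eta,\eta')$ of order at most two are $O((1+s)^Ce^{\sigma s})$. For $q\notin\Qc$, both $R$ and these derivatives are $O(1)$.
\item A critical triple has $q_*\in\Qc$ and $\eta_*\neq\eta_*'$. For this triple and all large $s$,
\[
\int\nin(\xi,\eta_*)\,\nin(\xi,\eta_*')\,|Y(s,q_*\cdot\xi)|^2\,d\xi\gtrsim\psi(s)^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may restrict $\eta,\eta'$ to a compact interval. The kernel $K$ and its derivatives in $(\eta,\eta')$ are bounded. For $q\neq0$ they have $L^1$ norm $O(1/|q|)$. Choose $\Qc$ so that $\|K\|_{L^1}\leq1/2$ outside $\Qc$. For such $q$ the function $D$ has no zeros, and the Neumann series gives (1).

For $q\in\Qc$ we have $1-D=O(1/|z|)$ as $|z|\to\infty$. So the zeros with real part bounded away from $0$, together with their parameters, form a compact set. This shows that $\sigma$ is attained and, by Hurwitz's theorem, that $\mm$ is finite. Laplace inversion gives, for large $c$,
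\[
R(s)=K(s)+\frac1{2\pi i}\int_{\operatorname{Re}z=c}e^{zs}\frac{(1-D)^2}D\,dz.
\]

Fix a value of the parameters. Choose $c'\in(0,\sigma)$ so that all its zeros in $\operatorname{Re}z\geq c'$ lie on $\operatorname{Re}z=\sigma$, and surround these by small disjoint discs. For nearby parameters, move the contour to $\operatorname{Re}z=c'$, where the integral is $O(e^{c's})$. In each disc $D=D_1\prod_{i\leq j}(z-z_i)$, with $j\leq\mm$, $\operatorname{Re}z_i\leq\sigma$, and $D_1^{\pm1}$ uniformly bounded. The disc contributes the divided difference of $e^{zs}/D_1$ at the points $z_i$. This is at most the maximum of the $(j-1)$-th derivative on their convex hull, which is $O(\psi)$. By compactness, $|R|\lesssim\psi$ for all parameters. The derivative bounds follow from
\[
\partial R=\partial K+2R*\partial K+R*R*\partial K.
\]

Now take a critical triple. We have $q_*\neq0$, since $1-iz^{-1}\int G$ has no zero in $\operatorname{Re}z>0$. Also
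\[
\operatorname{Im}D=-\operatorname{Re}z\int G(\xi)\,|z+iq\cdot\xi|^{-2}\,d\xi,
\]
so $G$ takes both signs. The two slices are therefore distinct and nonzero, and by assumption their product is nonzero. Let $z_i$ now denote the zeros with real part $\sigma$ and multiplicity $\mm$. The residue calculation gives, with $c_i\neq0$ and uniformly for bounded $\omega$,
\[
Y(s,\omega)=s^{\mm-1}\sum_i\frac{c_ie^{z_is}}{z_i+i\omega}+o(\psi(s)).
\]
The functions $(z_i+iq_*\cdot\xi)^{-1}$ are linearly independent on every open set. Their Gram matrix for the weight $\nin(\xi,\eta_*)\nin(\xi,\eta_*')$ is thus positive definite, which gives (2).
\end{proof}

Let $K_q(s)$ and $R_q(s)$ act on matrices by entrywise multiplication, with $(\eta,\eta')=(m/\ell,m'/\ell)$. Then
\begin{equation}\label{schur}
\|R_q(s)X\|_*\lesssim\begin{cases}(1+s)^Ce^{\sigma s}\|X\|_*,&q\in\Qc,\\ \|X\|_*,&q\notin\Qc.\end{cases}
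\end{equation}
To see this, clip $\eta,\eta'$ to a large compact interval, which does not change $R$. Multiply $R$ by a smooth cutoff and expand it in a Fourier series in $(\eta,\eta')$. The sum of the moduli of the coefficients is controlled by the $C^2$ norm. Each Fourier mode acts by left and right multiplication with diagonal unitaries.

\subsection{The amplified fluctuations}
Put
\[
A_q=F_q^{\off}+R_q*F_q^{\off},\qquad\zeta(s)=\zeta_0\psi(s).
\]
Fix a critical triple and a width $\ww$, as follows. In general let $\ww=(\log L)^{-C_1}$ with $C_1$ large. If $\nin$ is flat, let $\ww$ be a small constant such that the slices are constant within distance $\ww$ of $\eta_*$, and of $\eta_*'$. The sets
\[
J=\{m:|m/\ell-\eta_*|\leq\ww\},\qquad J'=\{m':|m'/\ell-\eta_*'|\leq\ww\}
\]
are disjoint and have $\asymp\ww\ell$ elements. For a small constant $\varepsilon$, to be chosen later, define $s_*$ by
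\[
\zeta(s_*)=\varepsilon\sqrt\ww.
\]
Then $s_*=(d'-a+o(1))\log L/(2\sigma)$, so $t_*=Ls_*/2$ has the size stated in Theorem \ref{thm2}.

\begin{lem}\label{seeds}
$L$-certainly, for $s\leq S$ and $|q|\leq Q$,
\[
\|F_q^{\off}\|_*\lesssim\zeta_0,\qquad\|A_q\|_*\lesssim\zeta(s)\ \ (q\in\Qc),\qquad\|A_q\|_*\lesssim S\zeta_0\ \ (q\notin\Qc).
\]
Also $|\tr F_q|\prec\zeta_0$ for $q\neq0$. Finally, $L$-certainly and with a constant independent of $\varepsilon$,
\begin{equation}\label{lower}
\|A_{q_*}(s_*)\|_{\HS(J\times J')}\gtrsim\ww\sqrt\ell\,\zeta(s_*).
\end{equation}
\end{lem}

\begin{proof}
For $m\neq m'$,
\[
(A_q)_{mm'}=L^{-d'}\sum_k\sqrt{n_m(k+q)n_{m'}(k)}\;Y(s,\omega_{k,q})\,g_{k+q,m}\overline{g_{k,m'}}.
\]
Only $|m|,|m'|\lesssim\ell$ occur, so the weights $\Lambda$ are harmless. For unit vectors $b,b'$, the quantity $\langle A_qb,b'\rangle$ is a centered quadratic form. Its matrix has $O(L^{d'})$ blocks with disjoint rows and columns, each of Hilbert--Schmidt norm $O(L^{-d'}\sup|Y|)$. Apply (G2) with $r$ a large multiple of $\ell$. Take a union bound over $1/4$-nets of the unit spheres, which have size $e^{O(\ell)}$, and over $q$ and a polynomial net of times. This gives $\|A_q\|_*\lesssim\zeta_0\sup|Y|$, and Lemma \ref{resolvent} bounds $Y$. The same argument applies to $F_q^{\off}$. For $q\neq0$ the trace of $F_q$ is centered with variance $O(\zeta_0^2)$, so (G1) applies.

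For \eqref{lower}, condition on all $g_{k,m'}$ with $m'\in J'$. For each such $m'$, the entries with $m\in J$ are independent centered complex Gaussians, with variances
\[
L^{-2d'}\sum_kn_m(k+q_*)\,n_{m'}(k)\,|Y(s_*,\omega_{k,q_*})|^2\,|g_{k,m'}|^2.
\]
By (G1) we may replace $|g_{k,m'}|^2$ by $1$, with an error $\prec L^{-3d'/2}\psi^2$. We get $L^{-d'}$ times a Riemann sum for the integral in Lemma \ref{resolvent}(2). By part (1) of that lemma, the sum and the integral differ by $O((\ww+L^{-1})S^C\psi^2)$. In the flat case the term $\ww$ is absent. So all the variances are $\gtrsim L^{-d'}\psi^2$.

Each column thus has squared norm $\gtrsim\ww\ell L^{-d'}\psi^2=\ww\zeta^2$, outside an event of conditional probability $e^{-c\ww\ell}$. Summing over $m'\in J'$ gives \eqref{lower}.
\end{proof}

\subsection{A closed equation for the mean field}

\begin{lem}\label{volterra}
In the setting of Proposition \ref{mainest}, for $|q|\leq Q$,
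\[
\|X_q-F_q^{\off}-K_q*X_q\|_*+\mathbf 1_{q\neq0}|\phi_q-\tr F_q|\lesssim\delta^{1/2}(\zeta_0+\Theta_q)+\epsilon_q,
\]
where $\epsilon_q\geq0$ and $\sum_q\epsilon_q\lesssim\Theta^2+\zeta_1\Theta$.
\end{lem}

\begin{proof}
The kernel of $\beta$ vanishes at $s=0$ and satisfies
\begin{multline}\label{betaeq}
(i\partial_s-\omega_{k,q})\beta(k+q,k)=\Phi_qn(k)-n(k+q)\Phi_q\\
+\sum_{|p|\leq Q}\big(\Phi_p\,\beta(k+q-p,k)-\beta(k+q,k+p)\,\Phi_p\big),
\end{multline}
where $\Phi_q=0$ for $|q|>Q$. Gronwall's inequality gives
\[
L^{-d'}\sum_{k,q}\|\beta(k+q,k)\|_*\lesssim\Theta.
\]
Apply Duhamel's formula to \eqref{betaeq} and sum in $k$ to obtain $B_q$.

Let $\widehat n(y)$ be the diagonal matrix with entries $\int\nin(\xi,m/\ell)e^{-iy\cdot\xi}\,d\xi$. Replacing Riemann sums by integrals, the first line of \eqref{betaeq} contributes
\[
-i\int_0^s\big[\Phi_q(s'),\widehat n((s-s')q)\big]\,ds'+O(SQ^2L^{-1}\Theta_q)
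\]
in the norm $\|\cdot\|_*$. The integral has zero diagonal and equals $K_q*X_q$.

The second line contributes $O(\Theta^2)$, summed over $q$. For its trace, shift $k$ to $k-p$ in the last term. The two traces then cancel, except for the difference between $e^{-i(s-s')\omega_{k,q}}$ and $e^{-i(s-s')\omega_{k-p,q}}$, which is $O(SQ^2/L)$. So the traces add up to $O(\ell SQ^2L^{-1}\Theta^2)$. Since $\ell SQ^2/L\leq\delta$, the lemma follows from \eqref{rhoexp} and \eqref{errors}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm2}]
We work on the intersection of the $L$-certain events above.

\smallskip
\underline{Step 1: The bootstrap.} We claim that, for $C_0$ large and then $\varepsilon$ small, the solution exists on $[0,s_*]$ and satisfies
\begin{equation}\label{boot}
\sum_{q\in\Qc}\|\Phi_q(s)\|_*\leq\ell\zeta(s),\qquad\sum_{|q|\leq Q}\|\Phi_q(s)\|_*\leq C_0\zeta(s)+\zeta_1.
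\end{equation}
Both bounds are strict at $s=0$, by Lemma \ref{seeds}. Suppose they hold on $[0,s]$. Then $\Theta\lesssim C_0\zeta+S\zeta_1$, so $\Theta\leq1$ and Lemma \ref{volterra} applies, with
\[
\sum_q\epsilon_q\lesssim C_0^2\zeta^2+S^2\zeta_1^2.
\]

We solve for $X_q$ using $R_q$ and \eqref{schur}. Note that $\zeta(s')\leq e^{-\sigma(s-s')}\zeta(s)$ for $s'\leq s$, and that
\[
\zeta_1^2e^{\sigma s}\leq Q^{2d}\zeta_0\,\zeta(s)\leq L^{-1/2}\zeta(s).
\]
So the errors $\epsilon_q$ contribute $O(C_0^2\zeta^2+\delta\zeta)$ in total. For $q\in\Qc$ the other errors contribute $O(S^C\delta^{1/2}\ell\zeta)$, by the first bound in \eqref{boot}. Thus
\begin{equation}\label{close}
\sum_{q\in\Qc}\|X_q-A_q\|_*\lesssim C_0^2\zeta^2+\delta^{1/4}\zeta.
\end{equation}
For $q\notin\Qc$ we use the second bounds in \eqref{schur} and \eqref{boot}. Since $Q^{d-1}S\zeta_0=o(\zeta_1)$, we obtain
\[
\sum_{q\notin\Qc}\|X_q\|_*\lesssim C_0^2\zeta^2+o(\zeta+\zeta_1).
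\]
For the scalar parts, Lemmas \ref{seeds} and \ref{volterra} give directly
\[
\sum_{q\in\Qc}|\phi_q|\lesssim\sqrt\ell\,\zeta_0+C_0^2\zeta^2+\delta^{1/4}\zeta,\qquad\sum_{|q|\leq Q}|\phi_q|\lesssim C_0^2\zeta^2+o(\zeta+\zeta_1).
\]

The first sum in \eqref{boot} is therefore $o(\ell\zeta)$. The second is at most $C(1+C_0^2\varepsilon)\zeta+o(\zeta_1)$, with $C$ independent of $C_0$ and $\varepsilon$. For $C_0\geq4C$ and $\varepsilon\leq C_0^{-2}$, both bounds improve by a factor of two. The claim follows by continuity and the continuation statement in Proposition \ref{mainest}.

\smallskip
\underline{Step 2: The lower bound.} Take $s=s_*$. By \eqref{rhoexp}, \eqref{errors}, \eqref{close} and Lemma \ref{seeds}, the blocks $J\times J'$ of $B_{q_*}$ and $A_{q_*}$ differ by $O(C_0^2\zeta^2+\delta^{1/4}\zeta)$ in operator norm. In Hilbert--Schmidt norm they therefore differ by at most
\[
C\sqrt{\ww\ell}\,\big(C_0^2\zeta^2+\delta^{1/4}\zeta\big)=C\big(C_0^2\varepsilon+o(1)\big)\,\ww\sqrt\ell\,\zeta.
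\]
For small $\varepsilon$, \eqref{lower} gives $\|B_{q_*}\|_{\HS}^2\gtrsim\varepsilon^2\ww^3\ell$.

In the sum defining $B_{q_*}$, the terms with $|k|\geq CL$ involve at least $L/Q$ factors of $\Phi$ and are negligible. Cauchy--Schwarz in the remaining $O(L^{d'})$ terms yields
\[
V^{-1}\|\beta(s_*)\|_{\HS}^2\gtrsim\varepsilon^2\ww^3.
\]
By \eqref{casimir}, the left side of \eqref{main} is $\gtrsim\varepsilon^2\ww^3$. This proves \eqref{main}, and its improvement in the flat case.

\smallskip
\underline{Step 3: Density of flat spectra.} Let $h:\R\to\R$ be smooth and nondecreasing, and equal to the identity outside a compact set. Suppose that $h=\eta_*$ near $\eta_*$ and $h=\eta_*'$ near $\eta_*'$. We can take $h$ uniformly as close to the identity as we wish. The spectrum $\nin(\xi,h(\eta))$ has the same set of slices as $\nin$. Hence $(q_*,\eta_*,\eta_*')$ is still critical for it, and it is flat.
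\end{proof}

\begin{proof}[Proof of Proposition \ref{crossing}]
Let
\[
\mathcal C(z)=i\int\frac{G_1(\xi_1)}{z+i\xi_1}\,d\xi_1,\qquad\operatorname{Re}z>0.
\]
Its imaginary part is $\pi$ times the Poisson integral of $G_1$, so it takes both signs. Thus $\mathcal C$ is nonconstant and takes a real value. By the open mapping theorem, its range contains a nontrivial real interval $[c_1,c_2]$ that avoids $0$. Exchanging $\eta$ and $\eta'$ if necessary, we may assume $c_1>0$.

For $q=(j,0,\dots,0)$ with $j\geq1$, we have $D=1-(\lambda/j)\,\mathcal C(z/j)$. If $\lambda\geq(c_2-c_1)^{-1}$, we can choose $j$ with $j/\lambda\in[c_1,c_2]$, and then $D$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{crossing}, a large multiple of $\chi(\bk)e^{\xi_1\eta}$ is unstable for $\lambda=1$. Theorem \ref{thm2} then provides a flat unstable $\nin$. Let $\Gamma$ be the event on which \eqref{main} holds with right side $c$. Taking the expectation over $\Gamma$ gives
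\[
V^{-1}\sum_{\bk}\nin(\bk)\Big(\nin(\bk)-\E\big(\mathbf 1_\Gamma|\widehat u(t_*,\bk)|^2\big)\Big)\geq c\,\mathbb P(\Gamma),
\]
which implies (2). Part (1) follows from Proposition \ref{sums} below, since $\Tk=L^{2-2a}$.
\end{proof}

\section{Number theoretic results}\label{sec5}

Two long directions are enough for the collision sum to converge.

\begin{prop}\label{sums}
Let $d\geq3$ and $\epsilon>0$. If $L,\ell,t\to\infty$ with $t\leq L^{2-\epsilon}$, then $\mathscr S_t(\bk)-\mathcal K(\nin)(\bk)\to0$ uniformly in $\bk$.
\end{prop}

\begin{proof}
As a function of $(\bp,\bp')$, the weight $W_{\nin}$ is smooth and compactly supported, uniformly in $\bk$. We have
\[
\mathscr S_t=2\int_{-t}^t\Big(1-\frac{|\tau|}t\Big)\Psi_L(\tau)\,d\tau,\qquad\Psi_L(\tau)=V^{-2}\sum_{\bp,\bp'}W_{\nin}e^{2i\tau\bp\cdot\bp'}.
\]
For bounded $\tau$, the sum $\Psi_L$ converges uniformly to the corresponding integral $\Psi$. Also $|\Psi|\lesssim\langle\tau\rangle^{-d}$ and $2\int\Psi=\mathcal K(\nin)$. It thus suffices to prove, for $\tau_0\geq1$ and all small $\theta>0$, that
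\begin{equation}\label{tail}
\int_{\tau_0}^t|\Psi_L|\,d\tau\lesssim\tau_0^{-1}+L^{-1}+tL^{-2+C\theta}.
\end{equation}

Apply Poisson summation in the first two coordinates of $\bp'$. With $x=\tau/(\pi L^2)$ and any $A$, this gives
\[
|\Psi_L(\tau)|\lesssim_AL^{-2}\mathscr N(x)^2,\qquad\mathscr N(x)=\sum_{|r|\leq CL}\big\langle L\operatorname{dist}(xr,\Z)\big\rangle^{-A}.
\]
For $x\leq c/L$ we have $\mathscr N(x)\lesssim1+L/\tau$. This range gives the first two terms in \eqref{tail}.

Now let $c/L\leq x\leq x_1:=t/(\pi L^2)$. For $A$ large,
\[
\mathscr N(x)\lesssim L^\theta+\#\{(r,j):1\leq r\leq CL,\ j\geq1,\ |xr-j|\leq L^{\theta-1}\}.
\]
Suppose two pairs $(r,j)$ and $(r',j')$ with $r'\leq r$ are counted for the same $x$. Then $j'\lesssim x_1r$ and $|jr'-j'r|\lesssim L^\theta$. The set of such $x$ has measure $O(L^{\theta-1}/r)$. Given $r$, $j'$ and $jr'-j'r$, the divisor bound leaves $O(L^\theta)$ choices of $(j,r')$. Hence
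\[
\int_{c/L}^{x_1}\mathscr N(x)^2\,dx\lesssim x_1L^{2\theta}+\sum_{r\leq CL}x_1r\cdot L^{2\theta}\cdot\frac{L^{\theta-1}}r\lesssim x_1L^{3\theta}.
\]
Since $d\tau=\pi L^2\,dx$, this proves \eqref{tail}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} I. E. Alber, \emph{The effects of randomness on the stability of two-dimensional surface wavetrains}, Proc. Roy. Soc. London Ser. A \textbf{363} (1978).

\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani and J. Shatah, \emph{Onset of the wave turbulence description of the longtime behavior of the nonlinear Schr\"odinger equation}, Invent. Math. \textbf{225} (2021).

\bibitem{CG} C. Collot and P. Germain, \emph{Derivation of the homogeneous kinetic wave equation: longer time scales}, arXiv:2007.03508.

\bibitem{CdS} C. Collot and A.-S. de Suzzoni, \emph{Stability of equilibria for a Hartree equation for random fields}, arXiv:1811.03150.

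\bibitem{DH1} Y. Deng and Z. Hani, \emph{On the derivation of the wave kinetic equation for NLS}, Forum Math. Pi \textbf{9} (2021), e6.

\bibitem{DH2} Y. Deng and Z. Hani, \emph{Full derivation of the wave kinetic equation}, Invent. Math. \textbf{233} (2023).

\bibitem{DH3} Y. Deng and Z. Hani, \emph{Derivation of the wave kinetic equation: full range of scaling laws}, arXiv:2301.07063.

\bibitem{DH4} Y. Deng and Z. Hani, \emph{Long time justification of wave turbulence theory}, arXiv:2311.10082.

\bibitem{DNY} Y. Deng, A. Nahmod and H. Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. \textbf{228} (2022).

\bibitem{GS} Y. Guo and W. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. \textbf{48} (1995).

\bibitem{HN} D. Han-Kwan and T. Nguyen, \emph{Instabilities in the mean field limit}, J. Stat. Phys. \textbf{162} (2016).

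\bibitem{HM} R. Hassaini and N. Mordant, \emph{Confinement effects on gravity-capillary wave turbulence}, Phys. Rev. Fluids \textbf{3} (2018), 094805.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{LPP} F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. \textbf{29} (1991).

\bibitem{Mor} T. Morinaga, \emph{Fast neutrino flavor instability and neutrino flavor lepton number crossings}, Phys. Rev. D \textbf{105} (2022), L101301.

\bibitem{Naz} S. Nazarenko, \emph{Wave Turbulence}, Lecture Notes in Physics 825, Springer, 2011.

\bibitem{Pen} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids \textbf{3} (1960).

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. \textbf{18} (2013).

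\bibitem{Saw} R. F. Sawyer, \emph{Speed-up of neutrino transformations in a supernova environment}, Phys. Rev. D \textbf{72} (2005), 045003.

\end{thebibliography}
\end{document}
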